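\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}

\begin{document}
\title{Boundedness by a maximum principle in a cross-diffusion model\\
for urban crime with porous medium type diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the no-flux initial-boundary value problem for the crime model
\[
 \left\{\begin{array}{l}
 u_t=\nabla\cdot(u^{m-1}\nabla u)-\chi\nabla\cdot\big(\frac uv\nabla v\big)-uv+B_1(x,t),\\[1mm]
 v_t=\Delta v+uv-v+B_2(x,t),
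 \end{array}\right.
\]
with arbitrary $\chi>0$. For $m>\frac32$ and convex planar domains, Rodr\'iguez and Winkler
({\it Math.~Models Methods Appl.~Sci.} {\bf 30}, 2020) constructed global weak solutions which are
locally bounded, and which are globally bounded if the sources are bounded and
$\liminf_{t\to\infty}\io B_2(\cdot,t)>0$.

\smallskip\noindent
We give a short proof of both statements. Inspecting one scalar function at a maximum point shows that
\[
 u^p\le C(p)\,v\qquad\mbox{for every } p\ge1,
\]
and one application of Duhamel's formula then bounds both components. The argument works unchanged
for all $m>1$, in all dimensions $n\ge 2$, and without convexity.
\end{abstract}

\section{Introduction}

In the model for residential burglary due to Short et al.~\cite{short}, offenders with density $u$
drift toward high values of an attractiveness field $v$. Burglaries occur at rate $uv$. Each of them
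removes an offender and makes its site more attractive, and both quantities are replenished by given
sources. Rodr\'iguez and Winkler \cite{RW} added the assumption that offenders disperse faster where
they are crowded, and so arrived at
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\nabla\cdot(u^{m-1}\nabla u)-\chi\nabla\cdot\big(\frac uv\nabla v\big)-uv+B_1(x,t),
   \quad & x\in\Omega,\ t>0,\\[1mm]
 v_t=\Delta v+uv-v+B_2(x,t), & x\in\Omega,\ t>0,\\[1mm]
 \frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
 \end{array}\right.
\end{equation}
with $m>1$ and $\chi>0$. The original model has $m=1$ and $\chi=2$. We keep the hypotheses of
\cite{RW} on the data, namely
\begin{equation}\label{B}
 0\le B_i\in C^1(\bom\times[0,\infty)),\qquad i\in\{1,2\},\tag{B}
\end{equation}
and
\begin{equation}\label{init}
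 u_0,v_0\in W^{1,\infty}(\Omega),\qquad u_0\ge0\ \mbox{ and }\ v_0>0\ \mbox{ in }\bom.
\end{equation}

\medskip\noindent
{\bf Main results: Boundedness from a pointwise inequality.}\quad
When $m=1$, global classical solutions are known in one dimension (\cite{RW1}), for small $\chi$
(\cite{freitag}) and for small data (\cite{TW}). They also exist if a sufficiently strong logistic
damping is added (\cite{le1}, \cite{LX}). For large data and arbitrary $\chi$, the problem \eqref{0}
was solved in \cite{RW} when $m>\frac32$ and $\Omega\subset\R^2$ is convex. It was taken up again in
\cite{YY}; to our knowledge, exponents $m\le\frac32$ are reached there only for restricted $\chi$,
although we have not been able to consult that text. For the related Keller--Segel system with
diffusivity $(u+a)^{m-1}$, $a>0$, logarithmic sensitivity and linear signal production,
Le \cite{le2} recently obtained boundedness for $m>\max\{1,\frac{3n-2}{2n+2}\}$ (in convex domains
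if $n\ge3$) by means of coupled energy functionals.

The purpose of this note is to give a short proof of the following two statements. Their special
cases with $n=2$, $m>\frac32$ and convex $\Omega$ are Theorems 1.1 and 1.2 of \cite{RW}.

\begin{theo}\label{theo1}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, and let $m>1$ and
$\chi>0$. Under the hypotheses \eqref{B} and \eqref{init}, there is a global weak solution $(u,v)$ of
\eqref{0}, as specified in Definition \ref{dw} below, such that
\begin{equation}\label{bound}
 \operatorname*{ess\,sup}_{t\in(0,T)}
 \Big\{\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,q}(\Omega)}\Big\}<\infty
 \qquad\mbox{for all } q\in(2,\infty)
\end{equation}
and all $T\in(0,\infty)$.
\end{theo}

The bounds are uniform in time if the sources stay bounded and the second one does not die out.

\begin{theo}\label{theo2}
If, in addition,
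\begin{equation}\label{B1}
 B_1,B_2\in L^\infty(\Omega\times(0,\infty))\tag{B1}
\end{equation}
and
\begin{equation}\label{B2}
 \liminf_{t\to\infty}\io B_2(\cdot,t)>0,\tag{B2}
\end{equation}
then the solution from Theorem \ref{theo1} satisfies \eqref{bound} also for $T=\infty$.
\end{theo}

The proof in \cite{RW} climbs from $L^1$ to $L^\infty$ through a chain of eight lemmata. These
comprise space-time gradient estimates for both components, an $L^{2m-1}$ bound for $u$, three
successive Sobolev bounds for $v$, $L^p$ estimates for $u$ and a Moser iteration. We replace the whole
chain by two steps. Lemma \ref{key} proves $u^p\le Cv$ by elementary calculus at a maximum point of
\begin{equation}\label{z0}
 z=\int^u\frac{D(s)-1}{s}\,ds-\chi\ln v,
\end{equation}
where $D$ is the diffusivity of $u$. Lemma \ref{closing} inserts this inequality into Duhamel's
formula for $v$. The preparatory bounds in Lemma \ref{basic} and the final passage to the limit follow
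the pattern of \cite{RW}, and they are proved here in full. The only results we quote are local
solvability of non-degenerate triangular systems, linear heat semigroup estimates and the Aubin--Lions
lemma.

The function \eqref{z0} is an instance of the invariant region method of Chueh, Conley and Smoller
\cite{CCS}. Its gradient with respect to $(u,v)$ is a left eigenvector of the diffusion matrix, and
its sublevel sets are convex in the range where $D(u)\ge1+\chi$. For linear diffusion, an integral
counterpart is Winkler's functional $\io u^pv^{-r}$ (\cite{win2011}), and the global existence result
of Zhao and Zheng \cite{ZZ} for the logarithmic Keller--Segel system covers all dimensions once the
cell diffusivity exceeds that of the signal by $\chi$. Our observation is that for \eqref{0} such a
gap is needed only at large densities, where any $m>1$ provides it. We are not aware of an earlier use
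of this for \eqref{0}.

\section{Approximate problems and elementary bounds}

From now on the hypotheses of Theorem \ref{theo1} are in force. For $\eps\in(0,1)$ we put
$D_\eps(s):=(s+\eps)^{m-1}$ and, by mollification and a partition of unity, choose
$B_{i\eps}\in C^\infty(\bom\times\R)$ with $B_i\le B_{i\eps}\le B_i+\eps$ in $\bom\times[0,\infty)$.
We consider
\begin{equation}\label{0e}
 \left\{\begin{array}{ll}
 u_{\eps t}=\nabla\cdot\big(D_\eps(\ue)\nabla\ue-\chi\frac{\ue}{\ve}\nabla\ve\big)-\ue\ve+B_{1\eps},
   \quad & x\in\Omega,\ t>0,\\[1mm]
 v_{\eps t}=\Delta\ve+\ue\ve-\ve+B_{2\eps}, & x\in\Omega,\ t>0,
 \end{array}\right.
\end{equation}
with the initial and boundary conditions from \eqref{0}. Local solvability is a matter of general
theory.

\begin{lem}\label{loc}
For each $\eps\in(0,1)$ there are $T_\eps\in(0,\infty]$ and functions $\ue\ge0$ and $\ve>0$ in
$C^0(\bom\times[0,T_\eps))\cap C^{2,1}(\bom\times(0,T_\eps))$ which solve this problem classically.
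If $T_\eps<\infty$, then $\ue+\ve+\frac1{\ve}$ is unbounded in $\Omega\times(0,T_\eps)$.
\end{lem}

\begin{proof}
We use the following case of Amann's theory (\cite[Theorems 14.4, 14.6 and 15.5]{amann93}; see also
\cite{amann89}). Let $G\subset\R^2$ be an open rectangle and $q\in(n,\infty)$, and consider
\[
 W_t=\nabla\cdot(A(W)\nabla W)+f(x,t,W),\qquad
 A=\begin{pmatrix}a&b\\0&1\end{pmatrix},
\]
under no-flux conditions, where $a>0$, $b$ and $f$ are smooth for $W\in G$. Each initial datum in
$W^{1,q}(\Omega;\R^2)$ mapping $\bom$ into $G$ gives rise to a maximal $G$-valued classical solution,
which is continuous in $W^{1,q}$ up to $t=0$. If its existence time is finite, then its range is not
contained in a compact subset of $G$.

We take $G=(-\eps,\infty)\times(0,\infty)$. The first equation in \eqref{0e} can be read as a linear
equation for $\ue$ with nonnegative source and initial datum, and with drift in
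$C^0([0,T_\eps);L^q(\Omega))$. Hence $\ue\ge0$ by the weak maximum principle, and the lemma follows.
\end{proof}

To treat both theorems at once, we call $T\in(0,\infty]$ {\em admissible} if either $T<\infty$, or
$T=\infty$ and \eqref{B1} and \eqref{B2} hold. For such $T$ we write
\[
 I_\eps:=[0,\min\{T,T_\eps\})\qquad\mbox{and}\qquad M:=1+\sup_{\Omega\times(0,T)}(B_1+B_2)<\infty,
\]
so that $B_{i\eps}\le M$ in $\bom\times I_\eps$. Constants may depend on $T$ and on the data, but
never on $\eps$.

We recall three properties of the Neumann heat semigroup, which follow from its contractivity in
$L^q(\Omega)$ and \cite[Lemma 1.3 (i)--(iii)]{win2010}. For $q\in[2,\infty)$ there is $c>0$ such that
for all $t>0$,
\begin{equation}\label{sg}
 \|e^{t\Delta}\psi\|_{W^{1,q}(\Omega)}\le c\|\psi\|_{W^{1,q}(\Omega)}
 \qquad\mbox{and}\qquad
 \|e^{t\Delta}\psi\|_{W^{1,q}(\Omega)}\le c(1+t^{-\frac12})\|\psi\|_{L^q(\Omega)}.
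\end{equation}
Moreover,
$\|e^{t\Delta}\psi-\frac1{|\Omega|}\io\psi\|_{L^\infty(\Omega)}\le ce^{-\lambda t}\|\psi\|_{L^1(\Omega)}$
for $t\ge1$, with some $c,\lambda>0$. Thus there is $\tau=\tau(\Omega)>0$ such that
\begin{equation}\label{pos}
 e^{t\Delta}\psi\ge\frac1{2|\Omega|}\io\psi
 \qquad\mbox{for all $t\ge\tau$ and } 0\le\psi\in C^0(\bom).
\end{equation}
These estimates will be applied to the representation
\begin{equation}\label{duh}
 \ve(\cdot,t)=e^{-t}e^{t\Delta}v_0+\int_0^te^{-(t-s)}e^{(t-s)\Delta}(\ue\ve+B_{2\eps})(\cdot,s)\,ds,
 \qquad t\in(0,T_\eps).
\end{equation}
A first consequence is a lower bound for $\ve$, which in turn controls the mass.

\begin{lem}\label{basic}
Let $T$ be admissible. Then there are $\kappa>0$ and $L>0$ such that
\[
 \ve(\cdot,t)\ge\kappa\ \mbox{ in }\bom\qquad\mbox{and}\qquad\io\ve(\cdot,t)\le L
 \qquad\mbox{for all $t\in I_\eps$ and }\eps\in(0,1).
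\]
\end{lem}

\begin{proof}
All terms in \eqref{duh} are nonnegative, so $\ve(\cdot,t)\ge e^{-t}\min v_0$. This gives $\kappa$ if
$T<\infty$. If $T=\infty$, then \eqref{B2} provides $t_\star,\beta>0$ with
$\io B_2(\cdot,s)\ge\beta$ for $s\ge t_\star$. We use the previous bound for $t\le t_\star+\tau+1$,
while for larger $t$ we obtain from \eqref{duh} and \eqref{pos} that
\[
 \ve(\cdot,t)\ge\int_{t-\tau-1}^{t-\tau}e^{-(t-s)}e^{(t-s)\Delta}B_2(\cdot,s)\,ds
 \ge\frac{\beta e^{-\tau-1}}{2|\Omega|}.
\]
With $\kappa$ thus found, $y:=2\io\ue+\io\ve$ satisfies
\[
 y'=-\io\ue\ve-\io\ve+\io(2B_{1\eps}+B_{2\eps})\le-\mu y+3M|\Omega|,
 \qquad \mu:=\min\Big\{\frac\kappa2,1\Big\}.
\]
Hence $y\le L:=\max\{2\io u_0+\io v_0,\,3M|\Omega|/\mu\}$ on $I_\eps$.
\end{proof}

\section{A pointwise estimate for $\ue$ in terms of $\ve$ when $m>1$}

The next lemma is the main step, and the only one that uses the growth of the diffusivity at large
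densities.

\begin{lem}\label{key}
Let $T$ be admissible and $p\ge1$, and with $\kappa$ from Lemma \ref{basic} let
\begin{equation}\label{s0}
 s_0:=\max\Big\{\|u_0\|_{L^\infty(\Omega)},\ \frac M\kappa,\ (1+p\chi)^{\frac1{m-1}}\Big\}.
\end{equation}
Then
\begin{equation}\label{pw}
 \Big(\frac{\ue}{s_0}\Big)^p\le\frac{\ve}{\kappa}\quad\mbox{in }\bom\times I_\eps
 \qquad\mbox{for all }\eps\in(0,1).
\end{equation}
\end{lem}

\begin{proof}
We omit the index $\eps$ and put $h(s):=\frac{D(s)-1}{s}$. For $s\ge s_0$ we have
$D(s)\ge1+p\chi$ and $h'(s)=\frac{D'(s)-h(s)}s\ge-\frac{h(s)}s$, so that
\begin{equation}\label{h}
 h(s)\ge\frac{p\chi}s\qquad\mbox{and}\qquad
 h'(s)+\frac{h^2(s)}\chi\ge h(s)\Big(\frac{h(s)}\chi-\frac1s\Big)\ge0.
\end{equation}
Let $H(s):=\int_{s_0}^sh(\sigma)\,d\sigma$ for $s>s_0$ and $H(s):=0$ for $s\le s_0$, and define
continuous functions on $\bom\times I$ by
\[
 w:=\ln v\qquad\mbox{and}\qquad z:=H(u)-\chi w.
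\]

{\em An equation for $z$.} In the relatively open set $\{u>s_0\}$, which by \eqref{s0} does not meet
$\{t=0\}$, we have $u\nabla z=(D(u)-1)\nabla u-\chi u\nabla w$. There, \eqref{0e} therefore reads
\[
 u_t-\Delta u=\nabla\cdot(u\nabla z)-uv+B_1,\qquad
 w_t-\Delta w=|\nabla w|^2+u-1+\frac{B_2}v.
\]
We insert this into the chain rule
\[
 z_t-\Delta z=h(u)(u_t-\Delta u)-h'(u)|\nabla u|^2-\chi(w_t-\Delta w)
\]
and use $1+uh(u)=D(u)$ to find that in $\{u>s_0\}$,
\begin{equation}\label{z}
\begin{split}
 z_t={}&D(u)\Delta z+h(u)\nabla u\cdot\nabla z-\Big\{h'(u)|\nabla u|^2+\chi|\nabla w|^2\Big\}\\
 &-h(u)(uv-B_1)-\chi\Big(u-1+\frac{B_2}v\Big).
\end{split}
\end{equation}

{\em Location of the maximum.} Given $t_1\in I$, let $(x_0,t_0)$ be a point at which $z$ attains its
maximum over $\bom\times[0,t_1]$. Suppose that $u(x_0,t_0)>s_0$. Then $t_0>0$, and at this point
\[
 z_t\ge0,\qquad\nabla z=0\qquad\mbox{and}\qquad\Delta z\le0.
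\]
This is true also if $x_0\in\pO$. In that case the tangential derivatives of $z$ vanish by maximality,
and the normal derivative vanishes by the boundary conditions. Taylor's formula then shows that the
Hessian form of $z$ is nonpositive on all $\xi$ with $\xi\cdot\nu(x_0)<0$, and hence, being even and
continuous, on all of $\R^n$.

Since $\nabla z=0$ means that $\chi\nabla w=h(u)\nabla u$, the braces in \eqref{z} equal
$\big(h'(u)+\frac{h^2(u)}\chi\big)|\nabla u|^2$ at $(x_0,t_0)$, which is nonnegative by \eqref{h}.
Moreover, $h(u)>0$, $uv\ge s_0\kappa\ge M\ge B_1$ and $u>s_0>1$ there. Thus \eqref{z} yields the
contradiction
\[
 0\le z_t\le-\chi(u-1)<0.
\]

{\em Conclusion.} Hence $u(x_0,t_0)\le s_0$, and the maximum equals
$-\chi\ln v(x_0,t_0)\le-\chi\ln\kappa$. As $t_1$ was arbitrary, $z\le-\chi\ln\kappa$ in
$\bom\times I$. Wherever $u>s_0$, the first inequality in \eqref{h} now gives
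\[
 p\chi\ln\frac u{s_0}\le H(u)\le\chi\ln\frac v\kappa,
\]
which is \eqref{pw}. Wherever $u\le s_0$, \eqref{pw} holds because $v\ge\kappa$.
\end{proof}

\section{Bounds in $L^\infty(\Omega)\times W^{1,q}(\Omega)$ for every $q>n$}

By Lemma \ref{key} and the mass bound, the $L^q$ norm of the production term $\ue\ve$ grows only
sublinearly with $\sup\ve$. This closes the estimates.

\begin{lem}\label{closing}
We have $T_\eps=\infty$ for all $\eps\in(0,1)$. If $T$ is admissible and $q\in(n,\infty)$, then there
is $C>0$ such that
\begin{equation}\label{main}
 \|\ue(\cdot,t)\|_{L^\infty(\Omega)}+\|\ve(\cdot,t)\|_{W^{1,q}(\Omega)}\le C
 \qquad\mbox{for all $t\in(0,T)$ and }\eps\in(0,1).
\end{equation}
\end{lem}

\begin{proof}
Fix $t_1\in I_\eps$ and let $S:=\max_{\bom\times[0,t_1]}\ve$. The constants $c_i$ below do not depend
on $t_1$ or $\eps$. Lemma \ref{key} with $p=2q$ gives $\ue^q\le c_1\ve^{1/2}$, so that by
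Lemma \ref{basic},
\[
 \io(\ue\ve)^q\le c_1\io\ve^{q+\frac12}\le c_1LS^{q-\frac12}\qquad\mbox{on }[0,t_1].
\]
Since $B_{2\eps}\le M$ and $\int_0^\infty e^{-\sigma}(1+\sigma^{-1/2})\,d\sigma<\infty$, it follows
from \eqref{duh} and \eqref{sg} that
\begin{equation}\label{S}
 \|\ve(\cdot,t)\|_{W^{1,q}(\Omega)}\le c_2\big(1+S^{1-\frac1{2q}}\big)
 \qquad\mbox{for all }t\in[0,t_1].
\end{equation}
As $W^{1,q}(\Omega)\hookrightarrow L^\infty(\Omega)$, this implies $S\le c_3(1+S^{1-\frac1{2q}})$ and
hence $S\le c_4$. Now \eqref{S} and $\ue^q\le c_1S^{1/2}$ give the inequality in \eqref{main} for all
$t\in I_\eps$.

If $T_\eps$ were finite, then $T=T_\eps$ would be admissible, and $\ue+\ve+\frac1{\ve}$ would be
bounded in $\Omega\times(0,T_\eps)$ by the above and Lemma \ref{basic}. This contradicts
Lemma \ref{loc}.
\end{proof}

\section{The limit $\eps\searrow0$. Proof of Theorems \ref{theo1} and \ref{theo2}}

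We use the solution concept of \cite{RW}.

\begin{defi}\label{dw}
Let $u\in L^m_{loc}(\bom\times[0,\infty))$ and $v\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ be such
that $u\ge0$ and $v>0$ a.e., and that $uv$ and $\frac uv|\nabla v|$ lie in
$L^1_{loc}(\bom\times[0,\infty))$. We call $(u,v)$ a {\em global weak solution} of \eqref{0} if
\begin{align}
 -\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)
 &=\int_0^\infty\!\!\io\Big\{\frac{u^m}m\Delta\varphi+\chi\frac uv\nabla v\cdot\nabla\varphi
   +(B_1-uv)\varphi\Big\},\label{w1}\\
 -\int_0^\infty\!\!\io v\phi_t-\io v_0\phi(\cdot,0)
 &=\int_0^\infty\!\!\io\Big\{-\nabla v\cdot\nabla\phi+(uv-v+B_2)\phi\Big\}\label{w2}
\end{align}
for all $\varphi,\phi\in C_0^\infty(\bom\times[0,\infty))$ with
$\frac{\partial\varphi}{\partial\nu}=0$ on $\pO\times(0,\infty)$.
\end{defi}

We need the Aubin--Lions lemma in the form of \cite[Corollary 4]{simon}. Let
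$X\hookrightarrow E\hookrightarrow Y$ be Banach spaces, the first embedding being compact, and let
$T<\infty$. A family bounded in $L^2((0,T);X)$ with time derivatives bounded in $L^1((0,T);Y)$ is
relatively compact in $L^2((0,T);E)$. A family bounded in $L^\infty((0,T);X)$ with time derivatives
bounded in $L^2((0,T);Y)$ is relatively compact in $C^0([0,T];E)$. For the first component, a single
identity supplies both of the required bounds.

\begin{lem}\label{limit}
There are a global weak solution $(u,v)$ of \eqref{0} and a sequence $\eps=\eps_j\searrow0$ along
which $\ue\to u$ a.e.~in $\Omega\times(0,\infty)$ and $\ve\to v$ locally uniformly in
$\bom\times[0,\infty)$.
\end{lem}

\begin{proof}
Fix $T<\infty$ and $q\in(n,\infty)$, let $Y:=(W^{1,q}(\Omega))^\star$, and put
\[
 U_\eps:=(\ue+\eps)^m,\qquad Z_\eps:=(\ue+\eps)^{m+1},\qquad
 F_\eps:=\chi\frac{\ue}{\ve}\nabla\ve,\qquad g_\eps:=B_{1\eps}-\ue\ve.
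\]
By Lemmata \ref{basic} and \ref{closing}, the functions $\ue$, $\ve$, $\frac1{\ve}$, $U_\eps$,
$Z_\eps$ and $g_\eps$ are bounded in $L^\infty(\Omega\times(0,T))$, and $F_\eps$ is bounded in
$L^\infty((0,T);L^2(\Omega))$, uniformly in $\eps$. For $\psi\in W^{1,q}(\Omega)$, we multiply the
first equation in \eqref{0e} by $U_\eps\psi$ to obtain
\begin{equation}\label{id}
 \frac1{m+1}\io Z_{\eps t}\psi
 =-\io\Big(\frac1m\nabla U_\eps-F_\eps\Big)\cdot\big(\psi\nabla U_\eps+U_\eps\nabla\psi\big)
 +\io g_\eps U_\eps\psi.
\end{equation}
For $\psi\equiv1$, Young's inequality turns this into
\[
 \frac1{m+1}\frac d{dt}\io Z_\eps+\frac1{2m}\io|\nabla U_\eps|^2
 \le\frac m2\io|F_\eps|^2+\io g_\eps U_\eps\le c_1\qquad\mbox{on }(0,T).
\]
Thus $\nabla U_\eps$, and with it $\nabla Z_\eps=\frac{m+1}m(\ue+\eps)\nabla U_\eps$, is bounded in
$L^2(\Omega\times(0,T))$. Since $W^{1,q}(\Omega)$ embeds into
$L^\infty(\Omega)\cap W^{1,2}(\Omega)$, the identity \eqref{id} also gives
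\[
 \|Z_{\eps t}\|_Y\le c_2\Big(1+\io|\nabla U_\eps|^2\Big)\qquad\mbox{on }(0,T),
\]
so $Z_{\eps t}$ is bounded in $L^1((0,T);Y)$. Therefore $(Z_\eps)$ is relatively compact in
$L^2(\Omega\times(0,T))$. Likewise, $\ve$ is bounded in $L^\infty((0,T);W^{1,q}(\Omega))$, and by
\eqref{0e} its time derivative is bounded in $L^\infty((0,T);Y)$. Hence $(\ve)$ is relatively compact
in $C^0(\bom\times[0,T])$.

A diagonal argument yields $\eps_j\searrow0$ along which $Z_\eps$, and thus $\ue$, converges a.e.,
and $\ve$ converges locally uniformly. The limits satisfy $u\ge0$ and, by Lemma \ref{basic}, $v>0$.
For each finite $T$, the above bounds and dominated convergence show that
\[
 \ue\to u,\qquad U_\eps\to u^m,\qquad\frac{\ue}{\ve}\to\frac uv,\qquad\ue\ve\to uv
 \qquad\mbox{and}\qquad\nabla\ve\rightharpoonup\nabla v
\]
in $L^2(\Omega\times(0,T))$. Integration by parts in \eqref{0e} shows that $(\ue,\ve)$ satisfies
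\eqref{w1} and \eqref{w2} with $U_\eps$ and $B_{i\eps}$ in place of $u^m$ and $B_i$. As
$B_{i\eps}\to B_i$ uniformly, we can pass to the limit in every term.
\end{proof}

Both main results now follow by carrying \eqref{main} over to the limit.

\begin{proof}[Proof of Theorem \ref{theo1}]
Let $(u,v)$ be the solution from Lemma \ref{limit}, and let $T$ be admissible. By the convergence
stated there and weak lower semicontinuity of the $W^{1,q}$ norm, \eqref{main} implies \eqref{bound}
for $q>n$. Smaller $q$ are covered by H\"older's inequality. It remains to recall that every finite
$T$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Under \eqref{B1} and \eqref{B2}, the value $T=\infty$ is admissible in the preceding proof.
\end{proof}

\end{document}
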